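\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={16cm,22cm},centering]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\es}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\conc}{{}^\frown}
\newcommand{\Sii}{{\Sigma_1^1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\NS}{\operatorname{NS}}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Question*}{Question}
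\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newenvironment{claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ }{\par\smallskip}
\newenvironment{claimproof}[1]
 {\def\claimno{#1}\par\noindent\textbf{Proof of Claim #1.}\ }
 {\nopagebreak\hspace*{\fill}\mbox{$\square_{\,\text{Claim \claimno}}$}\par\medskip}

\title{On the Number of Colors in the Equivalence Modulo the Non-stationary Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\k=\k^{<\k}$ be uncountable and let $E^\l_\mu$ be the equivalence on $\l^\k$
  modulo the $\mu$-non-stationary ideal. Friedman, Hyttinen and Kulikov asked whether
  $E^\k_\mu$ is Borel reducible to $E^2_\mu$. This is known to be true in $L$. We show that
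  it is independent of ZFC: in a cofinality preserving extension, the complexity of $E^\l_\mu$
  increases strictly with $\l$ for every regular $\mu<\k$. In particular $E^3_\mu$ does not
  reduce to $E^2_\mu$.

  The reason is that after adding $\k^+$ Cohen subsets of $\k$, every Borel homomorphism
  between two equivalences modulo non-stationary ideals is, on a comeager set, computed from
  local equivalence classes. This also turns Borel reducibility between such relations into a
  matter of stationary reflection.
\end{abstract}

\vspace{5pt}

Key words: generalized Baire space, Borel reducibility, non-stationary ideal.

\vspace{10pt}

2020 MSC: 03E15, 03E35, 03E05.

\section*{Introduction}

Fix an uncountable cardinal $\k$ with $\k^{<\k}=\k$. For a cardinal $2\le\l\le\k$ and a
stationary $X\subset\k$, the relation $E^\l_X$ identifies two functions in $\l^\k$ if they differ only on
a non-stationary part of $X$. We think of $\l$ as the number of colors, and we write $E^\l_\mu$ when
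$X$ is the set $S^\k_\mu$ of ordinals of cofinality $\mu$. Since \cite{FHK}, these relations have been the main tool
for comparing isomorphism relations of uncountable models. Hyttinen and Kulikov
showed that they can be as complicated as possible.

\begin{Thm*}[\cite{HK}]
  Assume $V=L$ and let $\mu<\k$ be regular. Let $\l$ be the predecessor of $\k$ if there is one, and $\l=\k$ otherwise.
  Then $E^\l_\mu$ is a $\Sii$-complete equivalence relation.
\end{Thm*}

Their proof reflects a given equivalence relation to the ordinals $\d<\k$, and it colors $\d$ with a
name for the class of $\eta\rest\d$ in the reflected relation. This takes many colors, whereas many
reductions into isomorphism relations start from two. The following was asked in
\cite[Question 15]{FHK15} and repeated in \cite[Question 3.46]{KLLS}.

\begin{Question*}
  Is $E^\k_\mu$ Borel reducible to $E^2_\mu$?
\end{Question*}

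The answer is positive under additional hypotheses.

\begin{Thm*}[\cite{HKM}]
  If $V=L$ and $\mu<\k$ is regular, then $E^2_\mu$ is $\Sii$-complete.
\end{Thm*}

\begin{Thm*}[\cite{FMR20}]
  Assume GCH. There is a cofinality preserving forcing extension in which every $\Sii$ quasi-order on $\k^\k$
  reduces continuously to the inclusion modulo the non-stationary ideal on $S$, for every stationary $S\subset\k$.
  In that extension $E^\k_X\le_B E^2_S$ for all stationary $X$ and $S$.
\end{Thm*}

Further reductions from $\k$ colors to two were obtained from large cardinals in \cite{AHKM} and from filter
reflection in \cite{FMR21}. The question itself is described in \cite{HKM} as open in the general case.
The negative results that we know of compare different stationary sets. By \cite[Theorem 56]{FHK}, if $\k$ is not
the successor of a singular cardinal, then it can be forced that the relations $E^2_\mu$ are pairwise incomparable.
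In \cite{FMR21}, Cohen subsets of $\k$ are used to destroy filter reflection, and non-reducibility is
obtained for suitable pairs of disjoint stationary sets. We know of no earlier result that separates two numbers of colors on
the same set.

We show that the answer to the question is independent of ZFC. For every $\k=\k^{<\k}>\o$ there is a cofinality
preserving extension in which
$$E^2_\mu<_B E^3_\mu<_B\dots<_B E^\o_\mu<_B\dots<_B E^\k_\mu$$
for all regular $\mu<\k$ (Theorem~\ref{thm:main}). No large cardinals are needed.

The proof gives a kind of converse to the construction of \cite{HK}. As there, we reflect the relation $E^\l_X$ to a local
equivalence relation on $\l^\d$ at cub many $\d$. We then show that in the extension by $\k^+$ Cohen subsets of $\k$,
coloring the local classes is the \emph{only} way to produce a homomorphism. On a comeager set, the
color that a Borel homomorphism gives to $\d$ depends only on $\eta(\d)$ and the local class of $\eta\rest\d$
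(Theorem~\ref{thm:local}). If $X=S^\k_\mu$ and $\cf(\d)=\mu$, there is usually just one local class,
and the pigeonhole principle finishes the argument. Testing a reduction against generic functions that agree on a
generic cub is an idea from the non-reducibility proofs just mentioned. The step in which we connect two
generic functions through a third is reminiscent of Hjorth's turbulence~\cite{Hj}.

\section{Local Equivalence Relations}

This section contains the definitions, the list of results and two lemmas on the local equivalence relations.

\begin{Def}
  The letters $\l$ and $\nu$ denote cardinals in the interval $[2,\k]$. The space $\l^\k$ has the basic open sets
  $N_u=\{\eta\mid u\subset\eta\}$, $u\in\l^{<\k}$. The \emph{Borel} sets are generated from these by complements and unions of size
  $\le\k$. A set is \emph{comeager} if it contains an intersection of $\k$ dense open sets. It has the
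  \emph{Baire property} if it agrees with an open set on a comeager set. A function is \emph{Borel} (\emph{Baire measurable}) if the
  preimages of open sets are Borel (have the Baire property). Comeager sets are non-empty, and Borel functions are Baire measurable
  \cite{Ha,FHK}.

  A function $F$ is a \emph{homomorphism} from $E$ to $E'$ if $\eta\,E\,\xi$ implies $F(\eta)\,E'\,F(\xi)$, and a \emph{reduction} if the
  converse holds as well. We write $E\le_B E'$ if there is a Borel reduction, and $E<_B E'$ if in addition $E'\not\le_B E$.
  For $\eta,\xi\in\l^\k$ and a stationary $X\subset\k$,
  $$\eta\,E^\l_X\,\xi\iff\{\a\in X\mid\eta(\a)\ne\xi(\a)\}\text{ is non-stationary}.$$
\end{Def}

For a set of ordinals $a$, let $\acc(a)=\{\b>0\mid\sup(a\cap\b)=\b\}$ be the set of its limit points. Fix an enumeration
$(a_i)_{i<\k}$ of the bounded subsets of $\k$ and put $\A_\d=\{a_i\mid i<\d\}$. Let $C_0$ be the cub of all limit ordinals $\d<\k$ such that
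\begin{itemize}
\item $\A_\d$ contains all finite subsets of $\d$ and all ordinals below $\d$,
\item if $a,b\in\A_\d$ and $\a<\d$, then $\acc(a)\cap\acc(b)\cap\a\in\A_\d$.
\end{itemize}

\begin{Def}\label{def:visible}
  Let $\d\in C_0$. A \emph{$\d$-approach} is an unbounded set $e\subset\d$ such that $e\cap\a\in\A_\d$ for all $\a<\d$.
  A set $Y\subset\k$ is \emph{visible at $\d$} if $Y\cap\d\cap\acc(e)\ne\es$ for every $\d$-approach $e$.
  A set $X$ is \emph{visible from $S$} if every stationary $Y\subset X$ is visible at stationarily many $\d\in S\cap C_0$.
  (This holds vacuously if $X$ is non-stationary.)

  The \emph{local equivalence relation} of $E^\l_X$ at $\d$ is defined for $p,p'\in\l^\d$ by
  $$p\sim^X_\d p'\iff\{\a\in X\cap\d\mid p(\a)\ne p'(\a)\}\text{ is not visible at }\d.$$
\end{Def}

Visibility is a variant of Shelah's approachability (see \cite{Ei}), and a closely related ideal is used in \cite{FMR21}.
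Whether $Y$ is visible at $\d$ depends only on $Y\cap\d$. None of our forcings adds bounded subsets of $\k$. So we keep the same
enumeration $(a_i)_{i<\k}$ in all models, and visibility at $\d$ is absolute between them.

By the \emph{Cohen extension} we mean an extension $V[G]$ by $\Add(\k,\k^+)$, the forcing that adds $\k^+$ Cohen subsets of $\k$.
We prove the following, for all stationary $X,S\subset\k$.
\begin{itemize}
\item (Cohen extension) Every Baire measurable homomorphism from $E^\l_X$ to $E^\nu_S$ is generically determined by
  the relations $\sim^X_\d$. (Theorem~\ref{thm:local})
\item (Cohen extension, $\nu<\l$) $E^\l_X\le_B E^\nu_S$ if and only if $X$ is visible from $S$. (Corollary~\ref{cor:char})
\item (Cohen extension, $2\cdot\l\le\nu$) $E^\l_X\le_B E^\nu_S$ if and only if $X\setminus S$ is visible from $S$. (Corollary~\ref{cor:char})
\item (Cohen extension, $S\subset S^\k_\o$) $E^\l_X\le_B E^\nu_S$ if and only if $\l\le\nu$ and $X\setminus S$ is non-stationary.
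  (Corollary~\ref{cor:omega})
\item ($\k^{<\k}=\k>\o$) It can be forced, preserving cofinalities, that $E^\nu_\mu<_B E^\l_\mu$ for all regular $\mu<\k$ and
  all $\nu<\l$. (Theorem~\ref{thm:main})
\item (Cohen extension, $\k=\o_1$) The identity is the only automorphism of $\mathcal P(\o_1)/\NS$ with a Baire measurable lifting.
  (Corollary~\ref{cor:aut})
\end{itemize}

\begin{Lemma}\label{lemma:basic}
  \begin{enumerate}
  \item If $\d\in C_0$ and $\cf(\d)=\o$, then no set is visible at $\d$.
  \item For every $\d\in C_0$, $\sim^X_\d$ is an equivalence relation.
  \item If $\eta\,E^\l_X\,\xi$, then $\eta\rest\d\sim^X_\d\xi\rest\d$ for cub many $\d$.
  \item Suppose that $\k$ is strongly inaccessible, or that $\k=\theta^+$ and $\theta^{<\theta}=\theta$. Then for cub many $\d$,
    a set $Y$ is visible at $\d$ if and only if $\cf(\d)>\o$ and $Y\cap\d$ is stationary in $\d$.
  \end{enumerate}
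\end{Lemma}
\begin{proof}
  (1) A cofinal subset of $\d$ of order type $\o$ is a $\d$-approach without limit points below $\d$.

  (2) By (1) we may assume that $\cf(\d)>\o$. The set $\d$ is a $\d$-approach, so the relation is reflexive. It is clearly symmetric.
  If $e$ and $e'$ are $\d$-approaches, then $e''=\acc(e)\cap\acc(e')\cap\d$ is cub in $\d$, and it is a $\d$-approach because
  $$e''\cap\a=\acc(e\cap\a)\cap\acc(e'\cap\a)\cap\a .$$
  Since $\acc(e'')\cap\d\subset e''$, the union of two sets that are not visible at $\d$ is not visible at $\d$. This gives transitivity.

  (3) Let $C$ be a cub such that $\eta$ and $\xi$ agree on $C\cap X$. For cub many $\d$ the set $C\cap\d$ is a $\d$-approach, and its limit points lie in $C$.

  (4) If $\cf(\d)>\o$ and $Y\cap\d$ is stationary in $\d$, then $Y$ is visible at $\d$, because $\acc(e)\cap\d$ is cub in $\d$ for every unbounded $e\subset\d$.
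  For the converse, note that for cub many $\d$ the family $\A_\d$ contains all bounded subsets of $\d$ if $\k$ is inaccessible, and all bounded subsets of $\d$
  of size $<\theta$ if $\k=\theta^+$. For such $\d$, every unbounded subset of $\d$ of order type $\cf(\d)$ is a $\d$-approach.
  If $\cf(\d)>\o$ and $Y\cap\d$ is non-stationary in $\d$, we can choose such a set to be closed and disjoint from $Y$. If $\cf(\d)=\o$, use (1).
\end{proof}

The next lemma is needed only when the hypothesis of (4) fails. The forcing is the usual one for making $\k$ approachable, and the idea is due to Shelah.

\begin{Lemma}\label{lemma:approach}
  There is a forcing of size $\k$ which adds no sequences of ordinals of length $<\k$, and after which the following holds for cub many $\d$:
  if $\mu=\cf(\d)$, then $S^\k_\mu$ is not visible at $\d$.
\end{Lemma}
\begin{proof}
  Let $A$ consist of the non-limit ordinals below $\k$ and of those limit ordinals $\d<\k$ for which there is an unbounded $e\subset\d$ of order type $\cf(\d)$ with
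  $e\cap\a\in\A_\d$ for all $\a<\d$. The limit points of such an $e$ below $\d$ have cofinality less than $\cf(\d)$. So it is enough to add a cub subset of $A$.
  We force with the non-empty closed bounded subsets of $A$, ordered by end-extension.

  Let $c_0$ be a condition, $\rho<\k$ a limit ordinal and $(D_j)_{j<\rho}$ a sequence of dense open sets. For each limit $i\le\rho$ fix an unbounded $B_i\subset i$
  of order type $\cf(i)$. We build a descending sequence of conditions $(c_j)_{j\le\rho}$ with $\g_j=\max c_j$. Given $c_j$, choose
  $c_{j+1}\in D_j$ with $\g_{j+1}>\g_j$ so large that
  $$\{\g_k\mid k\in B_i\cap j\}\in\A_{\g_{j+1}}\quad\text{for all limit }i\le\rho .$$
  This is possible because $A$ contains all successor ordinals. At a limit $i$ let $\g_i=\sup_{j<i}\g_j$. The set $\{\g_k\mid k\in B_i\}$ witnesses that
  $\g_i\in A$, so $c_i=\bigcup_{j<i}c_j\cup\{\g_i\}$ is a condition. Finally $c_\rho$ belongs to every $D_j$. Thus no sequences of length $<\k$ are added.
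\end{proof}

\section{Homomorphisms in the Cohen Extension}

Here we prove that the local equivalence relations control all Baire measurable homomorphisms in the Cohen extension $V[G]$.
We use the following standard properties of the forcing, see \cite{Cu,Je}.

\begin{Fact}\label{fact:cohen}
  \begin{enumerate}
  \item $\Add(\k,\k^+)$ is ${<}\k$-closed and $\k^+$-c.c., so it preserves cofinalities and $\k^{<\k}=\k$.
    Every ${<}\k$-closed forcing preserves stationary subsets of $\k$.
  \item Every subset of $\k$ in $V[G]$ belongs to an \emph{intermediate model} $V_1=V[G\rest\g]$, $\g<\k^+$, and $V[G]$ is an
    $\Add(\k,\k^+)$-extension of $V_1$.
  \item Every separative, atomless, ${<}\k$-closed forcing $\Q$ of size $\k$ is equivalent to $\Add(\k,1)$. Hence, if $\Q\in V_1$ and $r\in\Q$, then
    $V[G]$ contains a $V_1$-generic filter $H\subset\Q$ such that $r\in H$ and $V[G]$ is an extension of $V_1[H]$ by a ${<}\k$-closed forcing.
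  \end{enumerate}
\end{Fact}

\begin{Thm}[Cohen extension]\label{thm:local}
  Let $X,S\subset\k$ be stationary and let $F\colon\l^\k\to\nu^\k$ be a Baire measurable homomorphism from $E^\l_X$ to $E^\nu_S$.
  Then there are functions $h_\d\colon\l^\d\times\l\to\nu$ for $\d\in S\cap C_0$ and a comeager set $\G\subset\l^\k$ such that:
  \begin{itemize}
  \item[(a)] if $p\sim^X_\d p'$, and $i=i'$ or $\d\notin X$, then $h_\d(p,i)=h_\d(p',i')$;
  \item[(b)] if $\eta\in\G$, then $F(\eta)(\d)=h_\d(\eta\rest\d,\eta(\d))$ for all but non-stationarily many $\d\in S$.
  \end{itemize}
\end{Thm}
\begin{proof}
  \textbf{A name for $F$.} Let $\P=\l^{<\k}$, ordered by extension. There are open sets $U_{\b,k}$ ($\b<\k$, $k<\nu$) and dense open sets $O_\a$ ($\a<\k$)
  such that for all $\eta\in\bigcap_{\a<\k}O_\a$,
  $$F(\eta)(\b)=k\iff\eta\in U_{\b,k}.$$
  Choose an intermediate model $V_1$ which contains $X$, $S$ and the sets
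  $$\{(\b,k,u)\mid N_u\subset U_{\b,k}\}\quad\text{and}\quad\{(\a,u)\mid N_u\subset O_\a\}.$$
  Let $\tau\in V_1$ be the $\P$-name for the set of pairs $(\b,k)$ such that $N_u\subset U_{\b,k}$ for some $u$ in the generic filter.
  Every $\eta\in V[G]$ which is $\P$-generic over $V_1$ lies in all the sets $O_\a$, so $\tau[\eta]=F(\eta)$. By Fact~\ref{fact:cohen}(3) every condition
  is an initial segment of such an $\eta$. Hence $\P$ forces that $\tau\in\nu^\k$. From now on ``forces'' refers to forcing over $V_1$.

  \medskip\noindent
  \textbf{Generic equivalent pairs.} Let $\R$ be the set of triples $(p,q,c)$ such that for some $\a<\k$, called the \emph{length} of the triple,
  \begin{itemize}
  \item $p,q\in\l^\a$,
  \item $c\subset\a$ and $\acc(c)\cap\a\subset c$,
  \item $p$ and $q$ agree on $c\cap X$.
  \end{itemize}
  We order $\R$ by end-extension in all three coordinates. It is a tree of size $\k$ in which every node splits, and the union of a chain of fewer than $\k$ conditions is
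  a condition. The following is immediate from the definition.
  \begin{itemize}
  \item[$(*)$] Let $(p,q,c)\in\R$ have length $\a$, and let $u\supset p$ and $v\supset q$ have the same length, greater than $\a$.
    Suppose that $\a\notin X$, or $\a\notin\acc(c)$, or $u(\a)=v(\a)$. Put $c^*=c\cup\{\a\}$ if $\a\in\acc(c)$, and $c^*=c$ otherwise.
    Then $(u,v,c^*)$ is a condition extending $(p,q,c)$.
  \end{itemize}
  In particular any extension of one of the first two coordinates can be copied to the other. So the first two coordinates of an $\R$-generic filter give functions
  $\dot\eta$ and $\dot\xi$, each of which is $\P$-generic over $V_1$. The third coordinate gives a cub which witnesses $\dot\eta\,E^\l_X\,\dot\xi$.

  \begin{claim}{1}
    There is an $\R$-name $\dot C\in V_1$ such that $\R$ forces: $\dot C$ is cub, and $\tau[\dot\eta](\d)=\tau[\dot\xi](\d)$ for all $\d\in S\cap\dot C$.
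  \end{claim}
  \begin{claimproof}{1}
    Let $r\in\R$. Take $H\ni r$ as in Fact~\ref{fact:cohen}(3), and let $\eta$ and $\xi$ be the functions it adds. Then
    $\tau[\eta]=F(\eta)$, $\tau[\xi]=F(\xi)$ and $\eta\,E^\l_X\,\xi$. So the set
    $$\{\d\in S\mid\tau[\eta](\d)\ne\tau[\xi](\d)\}$$
    is non-stationary in $V[G]$. By Fact~\ref{fact:cohen}(1) it is non-stationary already in $V_1[H]$. Thus no condition forces this set to be stationary.
  \end{claimproof}

  Say that $p,q\in\l^\d$ are \emph{linked} if there is $c$ such that $(p,q,c)\in\R$ and $(p,q,c)$ forces $\d\in\dot C$.

  \begin{claim}{2}
    Suppose that $\d\in S$, that $p,q\in\l^\d$ are linked, and that $i,j<\l$ satisfy $i=j$ or $\d\notin X$. If $u\supset p\conc i$ and $v\supset q\conc j$ are
    conditions of $\P$ which decide $\tau(\d)$, then they give it the same value.
  \end{claim}
  \begin{claimproof}{2}
    We may extend $u$ or $v$ so that they have the same length. Let $c$ witness that $p$ and $q$ are linked. By $(*)$ there is a condition
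    $(u,v,c^*)$ extending $(p,q,c)$. It forces $\d\in S\cap\dot C$, and therefore $\tau[\dot\eta](\d)=\tau[\dot\xi](\d)$.
  \end{claimproof}

  \noindent
  \textbf{Reflection.} For $\g<\k$ let $D_\g$ be the set of all $r=(p,q,c)\in\R$ such that $c$ has an element above $\g$ and, for some $\b$ strictly between $\g$ and the length of $r$,
  $r$ forces $\b\in\dot C$. The sets $D_\g$ are dense and open.

  Work in $V_1$. Let $\chi$ be a large regular cardinal and $\lhd$ a well-ordering of $H_\chi$. Choose an increasing continuous chain $(M_\d)_{\d<\k}$ of elementary submodels of
  $(H_\chi,\in,\lhd)$ of size $<\k$ with $\d\subset M_\d$. We require that $M_0$ contains $\k$, $\l$, $X$, $\R$, $(D_\g)_{\g<\k}$, $(a_i)_{i<\k}$ and an enumeration of $\P$ in type $\k$. Put
  $$C_1=\{\d\in C_0\mid M_\d\cap\k=\d\}.$$
  This is a cub, and $\A_\d\subset M_\d$ for $\d\in C_1$. For $\d\in C_1$, call $p\in\l^\d$ \emph{$M_\d$-generic} if for every dense open $D\subset\P$ in $M_\d$ there is $\a<\d$ with
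  $p\rest\a\in D\cap M_\d$. In that case $p\rest\a\in M_\d$ for all $\a<\d$.

  \begin{claim}{3}
    Suppose that $\d\in C_1$, that $p,p'\in\l^\d$ are $M_\d$-generic and that $p\sim^X_\d p'$. Then there is $q\in\l^\d$ such that $p$ and $q$ are linked and $p'$ and $q$ are linked.
  \end{claim}
  \begin{claimproof}{3}
    Write $M=M_\d$. Fix a $\d$-approach $e$ such that $p$ and $p'$ agree on $X\cap\d\cap\acc(e)$. We start with an observation.
    \begin{itemize}
    \item[$(**)$] Suppose that $r\in\R\cap M$, that the first coordinate of $r$ is an initial segment of $p$, and that $\g<\d$. Then $r$ has a proper extension $s\in D_\g$
      whose length is a successor ordinal $\b<\d$ and whose first coordinate is $p\rest\b$. The same holds for $p'$.
    \end{itemize}
    To see this, let $D$ be the set of all $u\in\P$ which either are incompatible with the first coordinate of $r$, or extend the first coordinate of some
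    proper extension $s\in D_\g$ of $r$ of successor length. The set $D$ is open and belongs to $M$. It is dense by $(*)$ and the density of $D_\g$.
    Some proper initial segment of $p$ lies in $D$, and $(**)$ follows.

    Whenever we apply $(**)$, we take the least possible $\b$ and then the $\lhd$-least $s$. This $s$ is definable from $r$, $\g$ and $p\rest\b$, so $s\in M$.

    We now construct an increasing continuous sequence of ordinals $\a_n\le\d$, indexed by ordinals $n$, and two descending sequences of conditions
    $$r_n=(p\rest\a_n,q_n,c_n)\quad\text{and}\quad r'_n=(p'\rest\a_n,q_n,c'_n)$$
    with the same middle coordinate. We start with $\a_0=0$, take unions at limits and stop when $\a_n=\d$. We shall maintain that
    $r_n,r'_n\in M$ whenever $\a_n<\d$.

    \smallskip\noindent
    \emph{Successor step.} Suppose that $\a_n<\d$ and let $\g_n=\min(e\setminus\a_n)$. We make four extensions.
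    \begin{itemize}
    \item[(i)] By $(**)$ for $p$, extend $r_n$ to $s=(p\rest\b,v,c)\in D_{\g_n}$.
    \item[(ii)] By $(*)$, extend $r'_n$ to a condition $s'$ with first two coordinates $p'\rest\b$ and $v$.
    \item[(iii)] By $(**)$ for $p'$, extend $s'$ to $r'_{n+1}=(p'\rest\a_{n+1},q_{n+1},c'_{n+1})\in D_{\g_n}$.
    \item[(iv)] By $(*)$, extend $s$ to a condition $r_{n+1}$ with first two coordinates $p\rest\a_{n+1}$ and $q_{n+1}$.
    \end{itemize}
    All four conditions belong to $M$. Moreover $\a_{n+1}$ is a successor ordinal, $\a_n\le\g_n<\a_{n+1}<\d$ and $r_{n+1},r'_{n+1}\in D_{\g_n}$.

    We have to check that $(*)$ applies. In (iv) it does, because $\b$ is a successor ordinal. In (ii) it does if $n$ is zero or a successor, because then $\a_n$ is not a limit ordinal.
    Suppose that $n$ is a limit and $\a_n\in X$. The ordinals $\g_m\in e$, $m<n$, are cofinal in $\a_n$. So $\a_n\in\acc(e)$, and hence $p(\a_n)=p'(\a_n)$.
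    Also $\a_n\in\acc(c_n)$, since $r_{m+1}\in D_{\g_m}$ for all $m<n$. Therefore $\a_n\in c$, and
    $$v(\a_n)=p(\a_n)=p'(\a_n).$$
    So $(*)$ applies in this case too.

    \smallskip\noindent
    \emph{Limit step.} Suppose that $n$ is a limit and $\a_n<\d$. All our choices were canonical, and those made before stage $n$ used only $p\rest\a_n$, $p'\rest\a_n$ and
    $e\cap\a_n$. Running the same recursion on these three objects reproduces the first $n$ stages and halts at length $\a_n$. The first two objects belong to $M$ by genericity,
    and the third belongs to $\A_\d\subset M$. Hence $r_n,r'_n\in M$.

    \smallskip
    The construction stops at a limit stage $n$ with $\a_n=\d$, and the ordinals $\g_m$, $m<n$, are cofinal in $\d$. Since $r_{m+1},r'_{m+1}\in D_{\g_m}$, both $r_n$ and $r'_n$ force that
    $\dot C\cap\d$ is unbounded in $\d$. So both force $\d\in\dot C$, and $q=q_n$ is as required.
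  \end{claimproof}

  \noindent
  \textbf{The functions $h_\d$.} Let $\d\in S\cap C_1$. Suppose that $p\sim^X_\d p'$ are $M_\d$-generic, and that $i=i'$ or $\d\notin X$. Take $q$ from Claim~3 and a condition
  $v\supset q\conc i$ which forces $\tau(\d)=k$ for some $k$. By Claim~2, every extension of $p\conc i$ or of $p'\conc i'$ which decides $\tau(\d)$ gives it the value $k$.
  Therefore both $p\conc i$ and $p'\conc i'$ force $\tau(\d)=k$.

  This allows the following definition. If the $\sim^X_\d$-class of $p$ contains an $M_\d$-generic $p^*$, let $h_\d(p,i)$ be the value that $p^*\conc i$ forces for $\tau(\d)$.
  If it contains none, or if $\d\notin C_1$, let $h_\d(p,i)=0$. Then (a) holds. The models $V_1$ and $V[G]$ have the same sequences of ordinals of length $<\k$, so $h_\d$ is total in $V[G]$.

  Return to $V[G]$ and let $M_\k=\bigcup_{\d<\k}M_\d$. This set has size $\k$ and includes $\P$. Let $\G$ be the set of all $\eta\in\bigcap_{\a<\k}O_\a$ which have an initial segment in every dense open
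  $D\subset\P$ with $D\in M_\k$. Then $\G$ is comeager. Let $\eta\in\G$. For each such $D$ choose an initial segment $u_D\in D$ of $\eta$. For cub many $\d\in C_1$ we have $u_D\in M_\d$ for all $D\in M_\d$, and then
  $\eta\rest\d$ is $M_\d$-generic. If such a $\d$ is in $S$, then
  $$\eta\rest(\d+1)\ \text{ forces }\ \tau(\d)=h_\d(\eta\rest\d,\eta(\d)).$$
  On the other hand $\eta\in U_{\d,k}$ for $k=F(\eta)(\d)$, so some initial segment of $\eta$ forces $\tau(\d)=k$. The two values must be equal, which proves (b).
\end{proof}

\section{The Reducibility Order of the Relations $E^\l_X$}

We first use Theorem~\ref{thm:local} to show that a reduction requires visibility. Then we build reductions from visibility and draw the conclusions.

\begin{Thm}[Cohen extension]\label{thm:necessary}
  Suppose that there is a Baire measurable reduction of $E^\l_X$ to $E^\nu_S$. Then $X\setminus S$ is visible from $S$. If $\nu<\l$, then $X$ is visible from $S$.
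\end{Thm}
\begin{proof}
  Let $F$ be such a reduction and suppose that the conclusion fails. Then there is a stationary $Y\subset X$ which is visible at only non-stationarily many $\d\in S$, and either
  $Y\cap S=\es$ or $\nu<\l$. Let $(h_\d)$ and $\G$ be given by Theorem~\ref{thm:local}.

  For each $\d\in Y$ and $p\in\l^\d$ choose distinct $i_p,j_p<\l$ such that
  $$h_\d(p,i_p)=h_\d(p,j_p)\quad\text{if }\d\in S\cap C_0 .$$
  This is possible, because if some $\d\in Y$ is in $S$, then $\nu<\l$. Let $\sigma_p$ be the transposition of $i_p$ and $j_p$, and define $\pi\colon\l^\k\to\l^\k$ by
  $$\pi(\eta)(\d)=
  \begin{cases}
    \sigma_{\eta\restriction\d}(\eta(\d)) &\text{if }\d\in Y,\\
    \eta(\d) &\text{otherwise.}
  \end{cases}$$
  The map $\pi$ is induced by an automorphism of the tree $\l^{<\k}$, so it is a homeomorphism. Hence there are dense open sets $W_\a$, $\a<\k$, whose intersection is contained in
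  $\G\cap\pi^{-1}[\G]$.

  Build an increasing continuous sequence $(u_\a)_{\a<\k}$ in $\l^{<\k}$, and let $\d_\a$ be the length of $u_\a$. Choose $u_{\a+1}$ to be a proper extension of $u_\a$ such that $N_{u_{\a+1}}\subset W_\a$ and,
  if $\d_\a\in Y$, $u_{\a+1}(\d_\a)=i_{u_\a}$. Put $\eta=\bigcup_{\a<\k}u_\a$ and $\xi=\pi(\eta)$. Both are in $\G$. They differ at every point of $Y\cap\{\d_\a\mid\a<\k\}$, which is a
  stationary subset of $X$. So they are not $E^\l_X$-equivalent.

  However, $\eta$ and $\xi$ agree outside $Y$. So $\eta\rest\d\sim^X_\d\xi\rest\d$ whenever $Y$ is not visible at $\d$. For all but non-stationarily many $\d\in S$ we therefore get
  $$F(\xi)(\d)=h_\d(\xi\rest\d,\xi(\d))=h_\d(\eta\rest\d,\xi(\d))=h_\d(\eta\rest\d,\eta(\d))=F(\eta)(\d).$$
  Thus $F(\eta)\,E^\nu_S\,F(\xi)$, a contradiction.
\end{proof}

For the converse we color local classes as in \cite{HK}, and we pass to two colors by guessing the class, as in \cite{AHKM,HKM,FMR21}. The Cohen generic provides the guesses.

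\begin{Lemma}[Cohen extension]\label{lemma:guess}
  For every $S\subset\k$ there is $d\colon\k\to\k^{<\k}$ with the following property. If $\eta\in\k^\k$ and $Y\subset\k$ is visible at stationarily many $\d\in S$, then there are
  stationarily many $\d\in S$ such that $Y$ is visible at $\d$ and $d(\d)=\eta\rest\d$.
\end{Lemma}
\begin{proof}
  Let $V_1$ be an intermediate model containing $S$. We view $V[G]$ as an extension of $V_1$ by the forcing $\Q$ of partial functions $\k^+\times\k\to\k^{<\k}$ of size $<\k$.
  Let $d(\d)$ be the value of the generic function at $(0,\d)$.

  Suppose that $w\in\Q$ forces that $\dot\eta\in\k^\k$, that $\dot C$ is cub, and that $\dot Y$ is visible at stationarily many $\d\in S$. We look for $\d\in S$ and an extension of $w$ which forces that
  $\d\in\dot C$, that $\dot Y$ is visible at $\d$ and that $\dot d(\d)=\dot\eta\rest\d$.

  In $V_1$ choose an increasing continuous chain $(M_\d)_{\d<\k}$ of elementary submodels of a large $H_\chi$, of size $<\k$, with $\d\subset M_\d$ and
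  $\k,\Q,w,\dot\eta,\dot C,\dot Y\in M_0$. Let $K\ni w$ be $\Q$-generic over $V_1$. A maximal antichain which belongs to some $M_\d$ has size $\le\k$, so it is a subset of $\bigcup_{\d<\k}M_\d$.
  Hence in $V_1[K]$ there are cub many $\d$ such that $M_\d\cap\k=\d$ and $K\cap M_\d$ meets every maximal antichain in $M_\d$. Choose such a $\d\in S$ at which $\dot Y[K]$ is visible.

  The union $w^*$ of $K\cap M_\d$ has size $<\k$, so it is a condition in $V_1$, and it extends $w$. It forces that $\dot C\cap\d$ is unbounded in $\d$, so it forces $\d\in\dot C$.
  It also forces that $\dot\eta\rest\d$ and $\dot Y\cap\d$ are equal to $\dot\eta[K]\rest\d$ and $\dot Y[K]\cap\d$. In particular it forces that $\dot Y$ is visible at $\d$.
  Every condition in $M_\d$ is a subset of $M_\d$, so $(0,\d)\notin\dom w^*$. Extend $w^*$ by giving $(0,\d)$ the value $\dot\eta[K]\rest\d$.
\end{proof}

\begin{Thm}[Cohen extension]\label{thm:sufficient}
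  Suppose that $X$ is visible from $S$, or that $X\setminus S$ is visible from $S$ and $2\cdot\l\le\nu$. Then $E^\l_X$ is continuously reducible to $E^\nu_S$.
\end{Thm}
\begin{proof}
  Let $d$ be as in Lemma~\ref{lemma:guess}. Define $b\colon\l^\k\to2^\k$ by
  $$b(\eta)(\d)=1\iff\d\in C_0,\ \ d(\d)\in\l^\d\ \text{ and }\ d(\d)\sim^X_\d\eta\rest\d .$$
  This function is continuous, and by Lemma~\ref{lemma:basic}(2) and (3) it is a homomorphism from $E^\l_X$ to $E^2_S$.

  Given $\eta$ and $\xi$, let $Y=\{\a\in X\mid\eta(\a)\ne\xi(\a)\}$. If $Y$ is visible at $\d$ and $d(\d)=\eta\rest\d$, then $b(\eta)(\d)=1$ and $b(\xi)(\d)=0$.
  So if $Y$ is visible at stationarily many $\d\in S$, then $b(\eta)$ and $b(\xi)$ are not $E^2_S$-equivalent. Consequently $b$ is a reduction if $X$ is visible from $S$.

  In the second case identify $\l\times2$ with a subset of $\nu$, and let
  $$F(\eta)(\d)=
  \begin{cases}
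    (\eta(\d),b(\eta)(\d)) &\text{if }\d\in X,\\
    (0,b(\eta)(\d)) &\text{otherwise.}
  \end{cases}$$
  This is a continuous homomorphism. Suppose that $Y$ is stationary. If $Y\cap S$ is stationary, then the first coordinates of $F(\eta)$ and $F(\xi)$ differ on a stationary subset of $S$.
  Otherwise $Y\setminus S$ is a stationary subset of $X\setminus S$. Then $Y$ is visible at stationarily many $\d\in S$, and the second coordinates differ on a stationary subset of $S$.
\end{proof}

\begin{Cor}[Cohen extension]\label{cor:char}
  Let $X,S\subset\k$ be stationary.
  \begin{enumerate}
  \item If $\nu<\l$, then $E^\l_X\le_B E^\nu_S$ if and only if $X$ is visible from $S$.
  \item If $2\cdot\l\le\nu$, in particular if $\l\le\nu$ and $\nu$ is infinite, then $E^\l_X\le_B E^\nu_S$ if and only if $X\setminus S$ is visible from $S$.
  \end{enumerate}
  If $\k$ is strongly inaccessible, or $\k=\theta^+$ with $\theta^{<\theta}=\theta$, then ``$Z$ is visible from $S$'' says exactly that every stationary subset of $Z$ reflects at stationarily many points of $S$.
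\end{Cor}
\begin{proof}
  Combine Theorems \ref{thm:necessary} and \ref{thm:sufficient} with Lemma~\ref{lemma:basic}(4).
\end{proof}

For finite $\l\le\nu<2\cdot\l$ there is a gap between Theorems \ref{thm:necessary} and \ref{thm:sufficient}, which we have not closed. It disappears in countable cofinality.
In particular the next corollary decides all instances of $E^\l_X\le_B E^\nu_S$ when $\k=\o_1$, since successor ordinals can be ignored.

\begin{Cor}[Cohen extension]\label{cor:omega}
  Let $X\subset\k$ and $S\subset S^\k_\o$ be stationary. Then $E^\l_X\le_B E^\nu_S$ if and only if $\l\le\nu$ and $X\setminus S$ is non-stationary.
\end{Cor}
\begin{proof}
  By Lemma~\ref{lemma:basic}(1) no stationary set is visible from $S$, so the conditions are necessary by Theorem~\ref{thm:necessary}. If they hold, then the map which replaces the values of $\eta$ outside $X$ by $0$
  is a continuous reduction.
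\end{proof}

We can now answer the question from the introduction.

\begin{Thm}[$\k^{<\k}=\k>\o$]\label{thm:main}
  There is a cofinality preserving forcing extension, with no new bounded subsets of $\k$, in which the following holds for every regular $\mu<\k$ and all cardinals $2\le\nu<\l\le\k$:
  there is no Baire measurable reduction of $E^\l_\mu$ to $E^\nu_\mu$, and hence $E^\nu_\mu<_B E^\l_\mu$. In particular $E^\k_\mu\not\le_B E^2_\mu$.

  If $\k$ is strongly inaccessible, or $\k=\theta^+$ with $\theta^{<\theta}=\theta$, then the Cohen extension has this property. For $\mu=\o$ the conclusion always holds in the Cohen extension.
\end{Thm}
\begin{proof}
  Force first with the forcing of Lemma~\ref{lemma:approach}. It has size $\k$ and adds no short sequences, so it preserves cofinalities and $\k^{<\k}=\k$. Then pass to the Cohen extension of the resulting model.
  There $S^\k_\mu$ is visible at only non-stationarily many $\d\in S^\k_\mu$, so it is not visible from itself. By Theorem~\ref{thm:necessary} there is no Baire measurable reduction of $E^\l_\mu$ to $E^\nu_\mu$.
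  The inclusion $\nu^\k\subset\l^\k$ is a reduction in the other direction.

  In the special cases the first forcing is not needed. For $\mu=\o$ this follows from Lemma~\ref{lemma:basic}(1). For $\mu>\o$ it follows from Lemma~\ref{lemma:basic}(4), because
  $S^\k_\mu\cap\d$ is non-stationary in $\d$ when $\cf(\d)=\mu$.
\end{proof}

Since $E^\k_\mu$ is $\Sii$, the theorem of \cite{HKM} quoted in the introduction gives $E^\k_\mu\le_B E^2_\mu$ in $L$. Thus this statement is independent of ZFC.

\begin{Remark}
  In the model of Theorem~\ref{thm:main} the product $E^2_\mu\times E^2_\mu$, which is a copy of $E^4_\mu$, is not Borel reducible to $E^2_\mu$.
  Nor is domination modulo the $\mu$-non-stationary ideal on $\k^\k$ Borel reducible to inclusion modulo that ideal, since the equivalence relations associated with these quasi-orders are
  $E^\k_\mu$ and $E^2_\mu$. The conclusion of the theorem is also compatible with $\k$ being supercompact, because $\Add(\k,\k^+)$ is ${<}\k$-directed closed and supercompactness can be made indestructible by such forcing~\cite{La}.
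\end{Remark}

Our last corollary can be compared with Veli\v{c}kovi\'c's theorem that the automorphisms of $\mathcal P(\o)/\mathrm{fin}$ with a Baire measurable lifting are trivial~\cite{Ve}.

\begin{Cor}[Cohen extension, $\k=\o_1$]\label{cor:aut}
  If a Baire measurable function $F\colon2^\k\to2^\k$ induces an automorphism of the Boolean algebra $\mathcal P(\k)/\NS$, then this automorphism is the identity.
\end{Cor}
\begin{proof}
  Write $\equiv$ for $E^2_X$ with $X=\k$, and compute coordinatewise modulo $2$. Apply Theorem~\ref{thm:local} with $X=S=\k$. By Lemma~\ref{lemma:basic}(1), $h_\d(p,i)$ depends only on $i$.
  So there are $x,y\in2^\k$ such that $F(\eta)\equiv x\eta+y$ for all $\eta\in\G$. Given any $\zeta\in2^\k$, pick $\eta$ in the comeager set $\G\cap(\zeta+\G)$. The automorphism preserves symmetric differences, so
  $$F(\zeta)\equiv F(\eta)+F(\eta+\zeta)\equiv x\zeta .$$
  Taking $\zeta$ to be the constant function $1$ gives $x\equiv1$.
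\end{proof}

\end{document}
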